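# On the Oka property of cluster varieties and Richardson varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the spectrum of a finitely generated complex cluster algebra of full rank that equals its upper cluster algebra. We prove that the smooth locus of $X$ and all the symplectic leaves of $X$ are elliptic in the sense of Gromov, and hence are Oka manifolds. Although the cluster tori need not cover the smooth locus, $\dim X+1$ translates of a single cluster torus by holomorphic Poisson automorphisms do. We also prove a jet interpolation theorem for volume preserving automorphisms of $X$. As applications, we obtain the Oka property for all braid varieties, for the smooth loci of locally acyclic cluster varieties of any rank, and for all smooth locally closed unions of open Richardson varieties in a complete flag variety.

## 1. Introduction and statements of results

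### 1.1. Introduction

A complex manifold $M$ is an *Oka manifold* if every holomorphic map to $M$ from a neighborhood of a compact convex set $K\subset\mathbb C^d$, for any $d$, is a uniform limit on $K$ of entire maps. Every continuous map from a Stein manifold to an Oka manifold is homotopic to a holomorphic one, and this holds with approximation and interpolation [F1]. The main sufficient condition is due to Gromov [Gr]. A *dominating spray* on $M$ is a holomorphic map $s:E\to M$ from a holomorphic vector bundle over $M$ which, for each $p\in M$, sends $0_p$ to $p$ and whose restriction to $E_p$ is a submersion at $0_p$. A manifold with a dominating spray is called *elliptic*, and elliptic manifolds are Oka.

It is an open problem to determine which Calabi–Yau and log Calabi–Yau manifolds are Oka. See [CW, F1] for the relation between the Oka property and birational geometry. In this paper we treat the problem for cluster varieties, the main source of log Calabi–Yau varieties in Lie theory.

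The following localization theorem of Kusakabe shows where the difficulty lies.

**Theorem K** ([Ku]). *If every point of a complex manifold $M$ has a Zariski open neighborhood that is Oka, then $M$ is Oka.*

Thus the union of the cluster tori in a cluster variety $X$ is Oka. Its complement, the *deep locus*, is often non-empty even when $X$ is smooth [BM, CGSS]. For instance, on the smooth surface $\{xx'=1+z,\ z\ne0\}$ the point $x=x'=0$ lies in neither cluster torus. No general principle is known that passes the Oka property from the complement of a subvariety of codimension two to the whole manifold. We construct sprays that are dominating at the smooth deep points as well.

The construction uses Poisson geometry and builds on two lines of earlier work. First, Hamiltonian flows of minors were shown to be complete by Gekhtman and Yakimov for matrix spaces [GY], and by Lu and Mi for double Bruhat cells and generalized Bruhat cells [LMi]. Proposition 3.3 below is a statement of this kind for general cluster varieties. Second, we use the Poisson $\mathbb T$-Pfaffian of Lu and Mouquin [LMo], an anti-canonical section that detects an open torus orbit of symplectic leaves. Muller, Nguyen, Trampel and Yakimov [MNTY] proved that the smooth locus of a cluster variety is one such orbit. We include a short proof of the form of their result that we need.

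### 1.2. Cluster varieties

Consider a seed with variables $x_1,\dots,x_N$, of which $x_1,\dots,x_n$ are mutable, and with an $N\times n$ integer exchange matrix $\widetilde B$ whose principal part is skew-symmetrizable. Let $\mathcal A\subset\mathcal U$ be its cluster algebra and its upper cluster algebra over $\mathbb C$, with the frozen variables inverted. Our main hypothesis is

$$
\operatorname{rank}\widetilde B=n,\qquad \mathcal A=\mathcal U,\qquad \mathcal A\ \text{is finitely generated}. \tag{1.1}
$$

Let $X=\operatorname{Spec}\mathcal A$, and let $X_{\rm reg}$ be its smooth locus. Every seed defines an open *cluster torus* $(\mathbb C^\times)^N\subset X_{\rm reg}$. Under (1.1), the form

$$
\Omega=d\log x_1\wedge\dots\wedge d\log x_N
$$

extends to a volume form on $X_{\rm reg}$, and $X$ carries compatible Poisson structures (see §3). We fix one of them, $\pi$.

**Theorem 1.1.** *Assume* (1.1).

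1) *The manifold $X_{\rm reg}$ is elliptic, and hence Oka.*

2) *Every symplectic leaf of $(X,\pi)$ is elliptic, and hence Oka.*

3) *For any cluster torus $T$, there are holomorphic automorphisms $\gamma_0,\dots,\gamma_N$ of $X$, preserving $\pi$ and $\Omega$, such that*
$$X_{\rm reg}=\gamma_0(T)\cup\dots\cup\gamma_N(T).$$

By [F2], it follows that $X_{\rm reg}$ is the image of a holomorphic map from $\mathbb C^N$.

Interpolation results like the next theorem were obtained by Varolin [Va] for Stein manifolds with the density or volume density property. No such property is assumed here, and $X_{\rm reg}$ need not be Stein.

**Theorem 1.2.** *Assume* (1.1) *and $N\ge2$. Let $(p_1,\dots,p_m)$ and $(q_1,\dots,q_m)$ be two $m$-tuples of distinct points of $X_{\rm reg}$.*

1) *Let $k\geq 1$, and let $g_j:(X,p_j)\to(X,q_j)$ be germs of biholomorphisms preserving $\Omega$. Then there is a holomorphic automorphism of $X$ that preserves $\Omega$ and has the same $k$-jet as $g_j$ at $p_j$ for every $j$.*

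2) *If all the points lie in one symplectic leaf, then some composition of complete Hamiltonian flows of regular functions on $X$ sends $p_j$ to $q_j$ for every $j$.*

For the locally acyclic cluster algebras of Muller [Mu1, Mu2], the rank hypothesis can be removed from the Oka statement.

**Theorem 1.3.** *If $\mathcal A$ is locally acyclic, with $\widetilde B$ of any rank, then $X_{\rm reg}$ is Oka.*

These three theorems are proved in §4.

### 1.3. Braid varieties and Richardson varieties

Let $G$ be a connected complex simple algebraic group with opposite Borel subgroups $B,B_-$ and Weyl group $W$. For $u,w\in W$, set

$$
C_w=BwB/B,\qquad C^u=B_-uB/B,\qquad R_{u,w}=C^u\cap C_w .
$$

The non-empty $R_{u,w}$ are the *open Richardson varieties*. They are special cases of *braid varieties*. The braid variety of a sequence $(s_1,\dots,s_l)$ of simple reflections with Demazure product $\delta$ consists of the chains of flags that start at $eB$, end at $\delta B$, and have consecutive relative positions $s_1,\dots,s_l$.

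The following theorem is proved in §5.

**Theorem 1.4.**

1) *Every braid variety is elliptic. So is every open Richardson variety in $G/B$, and every open projected Richardson variety in a partial flag variety $G/P$.*

2) *Every smooth locally closed subvariety of $G/B$ that is a union of open Richardson varieties is Oka.*

Part 2) applies to the smooth locus of any closed Richardson variety. It also applies to the complement in $G/B$ of any union of Schubert divisors and opposite Schubert divisors.

### 1.4. Outline and scope

In §2 we give a criterion for the ellipticity of an affine Poisson variety. It requires enough functions with complete Hamiltonian flows, and the non-vanishing of a Pfaffian. For cluster varieties, both completeness and non-vanishing can be checked in codimension one, where only one mutation at a time is involved. This is done in §3. No description of the deep locus is needed.

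We do not settle the Oka problem for all log Calabi–Yau manifolds, or for upper cluster algebras that are not generated by cluster variables. We also do not prove the volume density property.

### 1.5. Notation

Varieties are reduced and defined over $\mathbb C$. A vector field on a variety or a complex manifold is *complete* if it generates a holomorphic action of $\mathbb C$. On a Poisson variety we write $H_f=\{f,\cdot\}$, and we call $f$ *complete* if $H_f$ is complete. The standard bilinear pairing on $\mathbb C^N$ is $\langle\,,\rangle$, and $e_1,\dots,e_N$ is the standard basis. For $a\in\mathbb Z^N$ and $\nu\in\mathbb C^N$, set

$$
x^a=\prod_i x_i^{a_i},\qquad \partial_\nu=\sum_i\nu_i\,x_i\frac{\partial}{\partial x_i},\qquad [a]_+=(\max(a_i,0))_i .
$$

## 2. Complete vector fields on Poisson varieties

### 2.1. Sprays from complete vector fields

Let $M$ be a connected complex manifold of dimension $d$, and let $\xi_1,\dots,\xi_q$ be complete holomorphic vector fields on $M$ with flows $\varphi^1,\dots,\varphi^q$. For $t\in\mathbb C^q$, put

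$$
\Phi_t=\varphi^1_{t_1}\circ\dots\circ\varphi^q_{t_q}.
$$

Part 1) of the next lemma is Gromov's standard construction [Gr].

**Lemma 2.1.** *Suppose that $\xi_1,\dots,\xi_q$ span every tangent space of $M$, and let $Z\subsetneq M$ be a closed analytic subset.*

1) *The map $(p,t)\mapsto\Phi_t(p)$ is a dominating spray on $M$.*

2) *For every countable set $P\subset M$, there is a $t$ with $\Phi_t(P)\cap Z=\emptyset$.*

3) *$M$ is the union of $d+1$ sets of the form $\Phi_t^{-1}(M\setminus Z)$.*

*Proof.* The partial derivatives of $t\mapsto\Phi_t(p)$ at $0$ are the vectors $\xi_i(p)$. This proves 1).

It also shows that $\{t:\Phi_t(p)\in Z\}$ is a proper analytic subset of $\mathbb C^q$ for each $p$. Countably many such subsets cannot cover $\mathbb C^q$, which gives 2).

For 3), set $Z_0=Z$. Given $Z_j$, choose a point in each of its countably many irreducible components. Choose $t$ for these points as in 2), and set $Z_{j+1}=Z_j\cap\Phi_t^{-1}(Z)$. The analytic set $Z_{j+1}$ contains no irreducible component of $Z_j$. Hence $\dim Z_j\le d-1-j$, and $Z_d=\emptyset$. ∎

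**Lemma 2.2.** *If a possibly infinite family of complete holomorphic vector fields spans every tangent space of a connected complex manifold, then the group generated by their flows acts transitively.*

*Proof.* Given a point $p$, choose finitely many of the fields that span the tangent space at $p$. For these fields, $t\mapsto\Phi_t(p)$ is a submersion at $0$. Thus every orbit is open, and by connectedness there is only one orbit. ∎

### 2.2. A criterion for ellipticity

Let $(X,\pi)$ be an irreducible affine Poisson variety. It is stratified by $X_{\rm reg}$, the smooth locus of the singular locus, and so on. These strata are smooth Poisson varieties, and their symplectic leaves are by definition the symplectic leaves of $X$ (see [BG]). Each leaf is regarded as a complex manifold with its leaf topology.

**Proposition 2.3.** *Assume the following.*

a) *The algebra $\mathbb C[X]$ is generated by complete functions $f_1,\dots,f_l$.*

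b) *There are complete regular vector fields $\tau_1,\dots,\tau_c$ on $X$, with $\dim X=c+2r$, such that*
$$\eta=\tau_1\wedge\dots\wedge\tau_c\wedge\pi^{r}$$
*has no zero on $X_{\rm reg}$ outside a closed subset of codimension at least two.*

*Then the fields $H_{f_i}$ and $\tau_j$ span every tangent space of $X_{\rm reg}$, and the fields $H_{f_i}$ span every tangent space of every symplectic leaf. The manifold $X_{\rm reg}$ and all the leaves are elliptic.*

*Proof.* Holomorphic automorphisms of $X$ preserve the stratification, so all the given fields are complete on each stratum. By a), the $df_i$ span the cotangent spaces of each stratum. Hence the $H_{f_i}$ span the tangent spaces of each leaf. Integral curves of Hamiltonian vector fields stay in leaves, so the $H_{f_i}$ are complete on each leaf. By Lemma 2.1, the leaves are elliptic.

On $X_{\rm reg}$, the multivector field $\eta$ is a section of a line bundle, so its zero set is empty or contains a divisor. By b), it is empty.

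Let $p\in X_{\rm reg}$, and let $V\subset T_pX$ be the span of the vectors $H_{f_i}(p)$ and $\tau_j(p)$. Then $\pi(p)\in\wedge^2V$, so
$$0\ne\eta(p)\in\wedge^{\dim X}V.$$
Thus $V=T_pX$, and Lemma 2.1 applies to $X_{\rm reg}$. ∎

When the $\tau_j$ come from a torus acting by Poisson automorphisms, $\eta$ is a Poisson $\mathbb T$-Pfaffian in the sense of [LMo].

## 3. Complete vector fields on cluster varieties

Throughout §3 we assume (1.1). The seed $(x,\widetilde B)$ may be any seed of $\mathcal A$, since mutation preserves the rank of $\widetilde B$ [BFZ].

### 3.1. Mutations and compatible Poisson structures

Let $b_k\in\mathbb Z^N$ be the $k$-th column of $\widetilde B$. Mutation at $k\le n$ replaces $x_k$ by $x_k'$, where

$$
x_kx_k'=P_k:=x^{[b_k]_+}+x^{[-b_k]_+}. \tag{3.1}
$$

The polynomial $P_k$ does not involve $x_k$. Let $L$ and $L_k$ be the Laurent polynomial rings of the seed and of its mutation at $k$. By definition, $\mathcal U$ is the intersection of the Laurent polynomial rings of all seeds. Since $\widetilde B$ has full rank, [BFZ, Corollary 1.9] gives

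$$
\mathcal U=L\cap L_1\cap\dots\cap L_n . \tag{3.2}
$$

We also use the following standard facts [GSV, BZ]. Since $\widetilde B$ has full rank, there are a skew-symmetric rational matrix $\Lambda=(\lambda_{ij})$ and positive numbers $d_1,\dots,d_n$ with

$$
\Lambda b_k=-d_ke_k,\qquad 1\le k\le n. \tag{3.3}
$$

The formula $\{x_i,x_j\}=\lambda_{ij}x_ix_j$ defines a Poisson bracket on $\mathbb C(X)$. In every other seed this bracket has the same form, with a matrix that satisfies (3.3) for that seed. In particular it preserves $\mathcal U$. This is what we mean by a compatible Poisson structure $\pi$ on $X$.

### 3.2. The variety in codimension one

Inverting the variables of a seed in $\mathcal U$ gives the Laurent polynomial ring of that seed. Hence $T=\operatorname{Spec}L$ and $T_k=\operatorname{Spec}L_k$ are open in $X$. Both are contained in the open set

$$
Y_k=\{p\in X:\ x_i(p)\ne0\ \text{ for all } i\ne k\}.
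$$

**Lemma 3.1.** *The variety $X$ is normal, and the complement of $T\cup T_1\cup\dots\cup T_n$ has codimension at least two. The functions $x_k$, $x'_k$ and $x_i$ for $i\neq k$ identify $Y_k$ with the hypersurface*
$$\{x_kx_k'=P_k\}\subset\mathbb C^2\times(\mathbb C^\times)^{N-1}.$$

*Proof.* Normality follows from (3.2). Suppose that a prime divisor, with ideal $\mathfrak p$, misses all the listed tori. Since $\mathfrak p$ is a height one prime of a noetherian normal domain, there is an $f\in\mathbb C(X)\setminus\mathcal U$ with $f\mathfrak p\subset\mathcal U$. This $f$ is regular on all the listed tori, which contradicts (3.2).

Let $S=\mathbb C[x_i^{\pm1}:i\ne k]$. Write $f\in\mathcal U$ as $\sum_jc_jx_k^j$ with $c_j\in S$. Then
$$f=\sum_jc_jP_k^j\,(x'_k)^{-j}.$$
Since $f\in L_k$, the coefficient $c_{-j}$ is divisible by $P_k^j$ for each $j>0$. Therefore $f\in S[x_k,x'_k]$, and $\mathbb C[Y_k]=S[x_k,x_k']$. The last assertion follows because $x_kx_k'-P_k$ is irreducible. ∎

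The next lemma is the form of the result of [MNTY] that we need. Put

$$
\mathfrak t=\{\nu\in\mathbb C^N:\ \langle b_k,\nu\rangle=0\ \text{ for } 1\le k\le n\}.
$$

**Lemma 3.2.** *The form $\Omega$ is independent of the seed up to sign, and it extends to a volume form on $X_{\rm reg}$. Let $2r=\operatorname{rank}\Lambda$ and $c=N-2r$. Then there are $\nu^1,\dots,\nu^c\in\mathfrak t$ such that*
$$\eta=\partial_{\nu^1}\wedge\dots\wedge\partial_{\nu^c}\wedge\pi^r$$
*pairs with $\Omega$ to a non-zero constant.*

*Proof.* By (3.1), $d\log x_k'=-d\log x_k+d\log P_k$. Since $P_k$ does not involve $x_k$, mutation changes $\Omega$ only by a sign. Thus $\Omega$ has neither zeros nor poles on the cluster tori. By Lemma 3.1, it has none on $X_{\rm reg}$.

We claim that $\mathfrak t+\operatorname{Im}\Lambda=\mathbb C^N$. A vector orthogonal to both summands has the form $\sum_kc_kb_k$ and lies in $\ker\Lambda$. By (3.3), all the $c_k$ then vanish, which proves the claim.

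Choose $\nu^1,\dots,\nu^c\in\mathfrak t$ spanning a complement of $\operatorname{Im}\Lambda$. On $T$, the bivector $\pi$ has constant coefficients in the frame $(\partial_{e_i})$, and $\pi^r$ spans the top exterior power of $\operatorname{Im}\Lambda$. Hence $\eta$ is a non-zero constant multiple of $\partial_{e_1}\wedge\dots\wedge\partial_{e_N}$. ∎

### 3.3. Monomial vector fields

The fields $x^a\partial_\nu$ with $\langle a,\nu\rangle=0$ are the classical complete shear fields on the torus $T$ (see [An]). We now give a condition under which they are complete on all of $X$.

**Proposition 3.3.** *Let $a\in\mathbb Z^N$ and $\nu\in\mathbb C^N$ satisfy $\langle a,\nu\rangle=0$. Assume that, for each $k\le n$,*

$$
\text{either}\quad a_k\ge1,\qquad\text{or}\quad a_k=0\ \text{ and }\ \langle b_k,\nu\rangle=0. \tag{3.4}
$$

*Then $x^a\partial_\nu$ is a complete regular vector field on $X$. Its flow preserves $T$ and $\Omega$.*

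*Proof.* The function $x^a$ is a first integral of the field, so the flow on $T$ is

$$
x_i(t)=x_i\exp(t\nu_ix^a),\qquad t\in\mathbb C. \tag{3.5}
$$

The divergence of the field with respect to $\Omega$ is $\langle a,\nu\rangle x^a=0$.

Fix $k\le n$. Since $a_k\ge0$, the function $x^a$ is regular on $Y_k$. Thus the functions (3.5) are holomorphic on $\mathbb C\times Y_k$, and they have no zeros there for $i\ne k$. We show that $x_k'(t)=P_k(x(t))/x_k(t)$ is also holomorphic on $\mathbb C\times Y_k$. Put $c_\pm=\langle[\pm b_k]_+,\nu\rangle$.

If $\langle b_k,\nu\rangle=0$, then $c_+=c_-$, and
$$
x_k'(t)=x_k'\exp\bigl(t(c_+-\nu_k)x^a\bigr).
$$

If $a_k\ge1$, then
$$
x_k'(t)=e^{-t\nu_kx^a}\left(x_k'+\frac{x^a}{x_k}\sum_{\pm}x^{[\pm b_k]_+}\,\frac{e^{tc_\pm x^a}-1}{x^a}\right).
$$
Here $x^a/x_k$ is regular on $Y_k$, and the last quotient is an entire function of $(t,x^a)$.

In both cases, Lemma 3.1 shows that the flow extends to a holomorphic map $\mathbb C\times Y_k\to Y_k$. Differentiating at $t=0$ shows that the vector field is regular on $Y_k$.

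We now have a holomorphic map $\mathbb C\times V\to X$, where $V=T\cup Y_1\cup\dots\cup Y_n$. Embed $X$ as a closed subvariety of an affine space. By Lemma 3.1, the complex space $\mathbb C\times X$ is normal, and the complement of $\mathbb C\times V$ has codimension at least two. By Riemann's second extension theorem, the coordinates of the map extend holomorphically to $\mathbb C\times X$. The extended map takes values in $X$ and satisfies the group law, since both statements hold on a dense subset. Likewise, the vector field is regular on $X$ because it is regular on $V$. ∎

A *cluster monomial* is a monomial $x^a$ in some seed with $a_k\ge0$ for all $k\le n$.

**Corollary 3.4.** *Every cluster monomial is a complete function on $(X,\pi)$, and $\partial_\nu$ is complete for every $\nu\in\mathfrak t$. All the corresponding flows preserve $\pi$ and $\Omega$.*

*Proof.* Work in a seed in which the given cluster monomial is $x^a$. Then $H_{x^a}=x^a\partial_\nu$ with $\nu=\Lambda^{\mathsf T}a$. Skew-symmetry gives $\langle a,\nu\rangle=0$, and (3.3) gives
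$$\langle b_k,\nu\rangle=-d_ka_k.$$
Hence (3.4) holds, and Proposition 3.3 applies. For $\nu\in\mathfrak t$, apply that proposition with $a=0$.

Hamiltonian flows preserve $\pi$. The flows of the $\partial_\nu$ preserve $\pi$ on $T$, and hence everywhere. ∎

## 4. Proofs of the theorems on cluster varieties

### 4.1. Proof of Theorem 1.1

By (1.1), the algebra $\mathbb C[X]$ is generated by finitely many cluster variables, together with the frozen variables and their inverses. These functions are complete by Corollary 3.4. By Lemma 3.2 and Corollary 3.4, the fields $\tau_j=\partial_{\nu^j}$ satisfy condition b) of Proposition 2.3. That proposition gives 1) and 2).

It also provides finitely many complete vector fields on $X$ that span every tangent space of $X_{\rm reg}$. Their flows preserve $\pi$ and $\Omega$ by Corollary 3.4. Part 3) follows from Lemma 2.1 3), applied to these fields with $Z=X_{\rm reg}\setminus T$. ∎

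### 4.2. Proof of Theorem 1.2

Let $I=x_1\cdots x_N\,\mathbb C[x_1,\dots,x_N]$. Functions in $I$ take arbitrarily prescribed finite jets at any finite subset of $T$. Every monomial $x^a\in I$ satisfies (3.4), whatever $\nu$ is.

*Part 1).* By Lemma 2.1 2) and §4.1, some automorphism of $X$ preserving $\Omega$ moves all the points $p_j$ and $q_j$ into $T$. After conjugating by it, we may assume that they lie in $T$.

Consider $k$-jets at $0$ of biholomorphic germs $h:(\mathbb C^N,0)\to T$ for which $h^*\Omega$ and the standard volume form have the same $(k-1)$-jet. Let $J$ be the manifold of $m$-tuples of such jets with distinct targets. It is a principal bundle over the configuration space of $m$ points in $T$. Its structure group is an extension of $SL_N(\mathbb C)^m$ by a unipotent group. Hence $J$ is connected.

By Proposition 3.3, the fields

$$
x^a\partial_\nu,\qquad x^a\in I,\quad \langle a,\nu\rangle=0, \tag{4.1}
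$$

induce complete vector fields on $J$. We show that they span each tangent space of $J$.

A tangent vector to $J$ is an $m$-tuple of $k$-jets of vector fields at the target points, whose divergences have vanishing $(k-1)$-jets. Take their Taylor polynomials in local coordinates in which $\Omega$ is the standard volume form. This represents the jets by divergence free germs $\xi_1,\dots,\xi_m$. Since $N\ge2$, the Poincaré lemma gives germs of $(N-2)$-forms $\beta_j$ with $\iota_{\xi_j}\Omega=d\beta_j$.

Write $\iota_i$ for contraction with $\partial_{e_i}$. Choose $f_{il}\in I$ so that
$$
\beta=\sum_{i<l}f_{il}\,\iota_i\iota_l\Omega
$$
has the same $(k+1)$-jet as $\beta_j$ at the $j$-th target point, for every $j$. Define $\xi$ by $\iota_\xi\Omega=d\beta$. Then $\xi$ has the prescribed $k$-jets. The identity
$$
d(x^a\,\iota_i\iota_l\Omega)=x^a\,(a_i\iota_l-a_l\iota_i)\,\Omega
$$
shows that $\xi$ is a linear combination of fields (4.1), as required.

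By Lemma 2.2, the group generated by the flows of the fields (4.1) is transitive on $J$. Choose volume preserving charts $h_j$ centered at the $p_j$. An element of this group that sends the tuple of jets of the $h_j$ to the tuple of jets of the $g_j\circ h_j$ is the required automorphism.

*Part 2).* We first show that every symplectic leaf in $X_{\rm reg}$ meets $T$. The set of points whose leaf meets $T$ is non-empty and is invariant under Hamiltonian flows. It is also invariant under the flows of the $\partial_\nu$ with $\nu\in\mathfrak t$, since these preserve $T$ and $\pi$. By §4.1 and Lemma 2.2, this set is all of $X_{\rm reg}$.

Let $\Sigma$ be the given leaf, which we may assume to have positive dimension. Then $\Sigma\setminus T$ is a proper analytic subset of $\Sigma$, so $\Sigma\cap T$ is connected. Apply Lemma 2.1 2) to $\Sigma$ and to the Hamiltonian fields of the generators used in §4.1. This allows us to assume that all the given points lie in $\Sigma\cap T$.

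The Hamiltonian flows of the monomials in $I$ are complete and preserve $\Sigma\cap T$. Functions in $I$ have arbitrary differentials at $m$ distinct points of $T$. Therefore these Hamiltonian fields span each tangent space of the configuration space of $m$ points in $\Sigma\cap T$. This configuration space is connected, and Lemma 2.2 finishes the proof. ∎

### 4.3. Proof of Theorem 1.3

A seed is *isolated* if the principal part of its exchange matrix is zero. By [Mu1, Mu2], a locally acyclic cluster algebra is finitely generated and equal to its upper cluster algebra, and its spectrum has a Zariski open cover by spectra of cluster algebras with isolated seeds. Thus any $p\in X_{\rm reg}$ has a Zariski open neighborhood of the form

$$
\{(x,x',z):\ x_kx_k'=P_k(z)\ \text{ for } k\in K\},
$$

where $z$ ranges over a torus and $P_k=z^{[b_k]_+}+z^{[-b_k]_+}$.

Let $K_0$ be the set of $k\in K$ with $x_k(p)=x_k'(p)=0$. For each $k\notin K_0$, invert one of $x_k,x_k'$ that is non-zero at $p$, and use the $k$-th equation to eliminate the other. This gives a smaller Zariski open neighborhood

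$$
O\cong\{x_kx_k'=P_k(z)\ \text{ for }k\in K_0\}\times(\mathbb C^\times)^{|K\setminus K_0|}.
$$

The variety $O$ is a complete intersection and is smooth at $p$. Hence the differentials $dP_k$, $k\in K_0$, are linearly independent at $z(p)$. At a zero of $P_k$, the differential $dP_k$ is a non-zero multiple of $d\log z^{b_k}$. So the vectors $b_k$, $k\in K_0$, are linearly independent.

It follows that $O$ is the spectrum of a cluster algebra with an isolated seed of full rank, and therefore satisfies (1.1). By Theorem 1.1, $O_{\rm reg}$ is an Oka neighborhood of $p$. Theorem K completes the proof. ∎

## 5. Applications to flag varieties

### 5.1. Proof of Theorem 1.4, Part 1)

We use the following results of [CGGLSS, GLS]. Every braid variety is smooth and affine. Its coordinate ring is a locally acyclic cluster algebra with an exchange matrix of full rank, so it satisfies (1.1). Every open Richardson variety in $G/B$ is isomorphic to a braid variety.

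Theorem 1.1 therefore applies to all these varieties. An open projected Richardson variety in $G/P$ is isomorphic to an open Richardson variety in $G/B$ [KLS], so it is elliptic as well. ∎

In dimension at least two, Theorem 1.2 applies to the same varieties.

### 5.2. Proof of Theorem 1.4, Part 2)

Let $X_w$ and $X^u$ be the closures of $C_w$ and $C^u$. Recall that $R_{u,w}$ is non-empty exactly when $u\le w$. In that case it is irreducible, with closure

$$
X^u\cap X_w=\bigsqcup_{u\le a\le b\le w}R_{a,b}. \tag{5.1}
$$

The open sets $U_v=vB_-B/B$, for $v\in W$, cover $G/B$, and $U_v$ contains $C_v$ and $C^v$. We use the following form of the Kazhdan–Lusztig product decomposition, due to Knutson, Woo and Yong.

**Lemma 5.1** ([KWY]). *For each $v\in W$ there is an isomorphism*
$$\sigma_v:U_v\to C_v\times C^v,\qquad p\mapsto(p',p''),$$
*such that $p'$ lies in the $B_-$-orbit of $p$ and $p''$ lies in the $B$-orbit of $p$.*

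Let $Y$ be a smooth locally closed union of open Richardson varieties. We may assume that $Y$ is connected. It is then irreducible, and hence open in $X^u\cap X_w$ for some $u\le w$. By Theorem K, it suffices to find a Zariski open Oka neighborhood in $Y$ of each $y\in Y$.

Suppose that $y\in R_{a,b}$, and choose $v$ with $y\in U_v$. Then $\sigma_v(y)\in R_{a,v}\times R_{v,b}$. Set

$$
Q'=X^u\cap C_v\cap U_a,\qquad Q''=X_w\cap C^v\cap U_b,\qquad O=\sigma_v^{-1}(Q'\times Q'').
$$

By Lemma 5.1, $O$ is a Zariski open neighborhood of $y$ in $X^u\cap X_w$. Applying the same lemma to $a$ and to $b$ gives

$$
Q'\cong S'\times R_{a,v},\qquad Q''\cong R_{v,b}\times S'', \tag{5.2}
$$

where $S'=C_a\cap X^u$ and $S''=C^b\cap X_w$.

We claim that $O\subset Y$. Suppose that $O$ meets $R_{a',b'}$. By Lemma 5.1, the cell $C^{a'}$ meets $S'$ and the cell $C_{b'}$ meets $S''$. Hence $u\le a'\le a$ and $b\le b'\le w$. By (5.1), $y$ lies in the closure of $R_{a',b'}$. Since $Y$ is open in $X^u\cap X_w$, it meets $R_{a',b'}$, and therefore contains it. This proves the claim.

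In particular $O$ is smooth, so by (5.2) both $S'$ and $S''$ are smooth. Each of them is an affine variety that is contracted to a point by a one-parameter subgroup of $B\cap B_-$. Their coordinate rings are thus regular and non-negatively graded, with only constants in degree zero. Such rings are polynomial rings. Consequently

$$
O\cong R_{a,v}\times R_{v,b}\times\mathbb C^d
$$

for some $d$. By Part 1), $O$ is a product of elliptic manifolds, and hence is Oka. ∎
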